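\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\front}{front}
\DeclareMathOperator{\CDT}{CDT}
\newcommand{\etal}{\emph{et~al.}}

\title{Medial Axes and Delaunay Triangulations of Simple Polygons\\ in Near-Linear Time and Small Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the limited workspace model, an algorithm may not modify its input or read its output, and it has only a few words of memory of its own. We show that the medial axis of a simple polygon with $n$ vertices can be computed in $O(n\log n)$ expected time with $O(1)$ words. The same bounds hold for the nearest- and farthest-point Voronoi diagrams of the vertices of a convex polygon. We also compute the constrained Delaunay triangulation of a simple polygon in $O(n\log^4 n)$ expected time with $O(\log n)$ words. With $s$ words, the best published bound was $O(n^2/s)$ even for an arbitrary triangulation.
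\end{abstract}

\section{Introduction}

Many applications of polygon decompositions need more than an arbitrary set of diagonals. Mesh generation uses the constrained Delaunay triangulation, which maximizes the smallest angle. Shape analysis, machining and motion planning use the medial axis, which describes the maximal disks inside the polygon. The usual algorithms for these structures keep a diagram of linear size in memory and repair it repeatedly.

This is impossible when the polygon is stored read-only and the working memory is small. The published algorithms for triangulations and Voronoi diagrams in that setting rescan the input for each small batch of output. With $s$ words they take about $n^2/s$ time, so near-linear time requires near-linear space. We show that for the proximity structures of a simple polygon, near-linear time and logarithmic or even constant workspace can be achieved together.

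\subsection*{Previous Work}

Banyassady \etal~\cite{survey} survey geometric algorithms with limited workspace. For a set of $n$ points, Asano \etal~\cite{amrw} compute the Voronoi diagram in $O(n^2)$ time with $O(1)$ words. Korman \etal~\cite{kmrrss} gave a randomized trade-off. It was improved to deterministic $O((n^2/s)\log s)$ time with $O(s)$ words, for both the nearest- and the farthest-point diagram~\cite{bkm}. We know of no better bound for the vertices of a convex polygon given in order.

A simple polygon can be triangulated in $O(n^2)$ time with $O(1)$ words~\cite{abbkmrs}. Aronov \etal~\cite{akprr}, building on Har-Peled's shortest-path algorithm~\cite{hp}, obtained the first trade-off, with $O(n^2/s)$ expected time for most values of $s$. Oh and Ahn~\cite{oa} achieved this bound deterministically for all $s$. For monotone polygons, $O(n\log_s n)$ time suffices~\cite{ak}. None of these algorithms produces the constrained Delaunay triangulation. That triangulation has been used with constant workspace at a cost of $O(n^2)$ time per triangle~\cite{amw,cm}. We are not aware of a subquadratic algorithm with polylogarithmic workspace for it or for the medial axis.

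With linear space, the classical algorithms for the two structures take $O(n\log n)$ time~\cite{lee,ll,chew}. Linear time was reached first for convex polygons~\cite{agss} and, after Chazelle's triangulation algorithm~\cite{chazelle}, for all simple polygons~\cite{kl,cw,csw}.

\subsection*{Results}

Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:main} contains the main result: the medial axis can be computed in $O(n\log n)$ expected time with $O(1)$ words. Section~\ref{sec:other} treats the constrained Delaunay triangulation and the Voronoi diagrams of a convex polygon. All algorithms are randomized and always give the correct output. We do not obtain deterministic bounds, and the constrained Delaunay triangulation uses $O(\log n)$ words rather than $O(1)$.

The main tool finds an empty disk touching three given boundary chains in \emph{linear} expected time and constant workspace. Its closest relatives are the algorithm of Kirkpatrick and Snoeyink~\cite{ks} for the Voronoi vertex of three convex polygons, and the constant-workspace algorithm of Abrahamsen and Walczak~\cite{aw} for the common tangents of two polygons. We cut each chain into $r$ pieces, for a large constant $r$, and show that it suffices to recurse on $O(\sqrt r\log r)$ triples of pieces. The answer to each recursive call is at once reduced to a constant number of \emph{bits}, so the whole recursion stack fits into $O(1)$ words.

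Several ingredients are borrowed. Coarse diagrams of subchains appear in linear-time triangulation algorithms~\cite{chazelle,agr,di}, and the topological reasoning is in the spirit of abstract Voronoi diagrams~\cite{klein}. We avoid recursive calls by combining Chan's randomized optimization technique~\cite{chan} with jump-and-walk searching~\cite{msz,clm}.

\section{Preliminaries}\label{sec:prelim}

The $n$ vertices of a simple polygon $P$ are given counterclockwise in a read-only array. A word has $\Theta(\log n)$ bits, and the recursion stack counts as workspace. Output and past random choices cannot be read again. Every geometric object that we use is determined by constantly many input points and is stored by their indices. A constant-size algebraic predicate on such objects takes constant time. This includes predicates with a constant number of infinitesimal parameters.

The \emph{medial axis} of $P$ is the closure of the set of points in $P$ that have more than one nearest boundary point. The \emph{constrained Delaunay triangulation} $\CDT(P)$ is the triangulation in which the open circumdisk of each triangle contains no vertex visible from the interior of that triangle.

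To avoid unbounded edges, we map the plane to the sphere by stereographic projection~\cite{brown}. Disks, half-planes and exteriors of disks become spherical caps. Until the end of Section~\ref{sec:main}, distances and centers are spherical unless stated otherwise.

A \emph{necklace} is a cyclic sequence of $n\ge3$ disjoint \emph{sites} $e_1,\dots,e_n$, each the image of a point or a closed segment, with the following property. For each $i$ we can compute in constant time an open cap that avoids all sites and whose boundary meets them only in the last point of $e_i$ and the first point of $e_{i+1}$. The center $w_i$ of this cap is a \emph{gate}, and its radii to the two points form a \emph{link}. The polygon $P$ gives a necklace: shorten every edge at both ends by an infinitesimal $\varepsilon$, and use the planar disks that have the resulting gaps as diameters.

We assume general position: for every subset of the sites, a point with at least two nearest sites has at most three nearest points. A symbolic perturbation of the endpoints~\cite{em} ensures this, at the price of possible edges of length zero in the output.

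A \emph{block} is a proper interval of consecutive sites. Its \emph{curve} consists of its sites and the links between them. Distances to a block are measured to its sites only. Given a family of at least two disjoint blocks, the \emph{region} $V(X)$ is the set of points strictly nearer to $X$ than to the other blocks. The points in no region form the \emph{diagram} of the family. At such a point, the directions to the two or three nearest points are distinct, so locally the diagram looks like that of two or three points. It therefore consists of finitely many \emph{edges}, possibly closed curves, and of \emph{vertices}, at which three edges and three different regions meet. A \emph{leg} is a shortest arc from a point to one of its nearest points in the family.

\begin{observation}\label{obs:basic}
\textup{(a)} Legs that start at distinct points, each having at least two nearest points, can meet only on a site.
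\textup{(b)} The region $V(X)$ is connected. It contains the curve of $X$ and every leg that ends on $X$, except possibly the start of the leg.
\textup{(c)} The sites and links form a simple closed curve $\Gamma$. On either side of $\Gamma$, the diagram of the $n$ single sites is a tree whose leaves are the gates.
\end{observation}

\begin{proof}
By the triangle inequality, every point of a leg other than its start has the end of the leg as its only nearest point. So if two legs with different starts meet off the sites, then one contains the other, and the start of the shorter one has a unique nearest point. Links consist of legs from gates. This proves (a) and (b), and shows that $\Gamma$ is simple.

The curve $\Gamma$ meets the diagram of the single sites only at the gates, where it crosses an edge. A leg that starts off $\Gamma$ meets $\Gamma$ only at its end. Hence on either side there are exactly $n$ faces, and all of them touch $\Gamma$. The diagram on that side is thus a forest. A forest with $c$ components and $n$ leaves, all on $\Gamma$, creates $n-c+1$ faces, so $c=1$.
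\end{proof}

\section{Algorithm}\label{sec:main}

The algorithm starts with the diagram of two blocks and halves the blocks until they are single sites. Each halving requires the vertices of some diagrams of three blocks. We first study these diagrams.

Let $X$ and $Y$ be disjoint blocks. Their diagram is a union of disjoint simple closed curves whose complement has two components. So it is a single closed curve, the \emph{bisector} $\beta=\beta(X,Y)$. We orient it with $V(X)$ on its left and write $(u,w)$ for the open arc from $u$ to $w$. A point of $\beta$ is \emph{regular} if it has exactly two nearest points in $X\cup Y$. All but finitely many points are regular. We write $t^-$ and $t^+$ for the regular points infinitesimally before and after $t$.

The two legs of a regular point form its \emph{cut}. For distinct regular points $u$ and $w$, their cuts and the curves of $X$ and $Y$ form a connected graph with exactly one cycle, by Observation~\ref{obs:basic}. The bisector crosses this graph only at $u$ and $w$. Let $Q(u,w)$ be the open face that contains $(u,w)$. The other face is $Q(w,u)$. The cut of a regular point $v\in(u,w)$ divides $Q(u,w)$ into $Q(u,v)$ and $Q(v,w)$.

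A third block $Z$, disjoint from $X$ and $Y$, \emph{covers} $t\in\beta$ if $t$ is at least as near to $Z$ as to $X$. The triple $(X,Y,Z)$ is \emph{admissible} if some point of $\beta$ is not covered. It may be that $Z$ covers nothing, because it is hidden in a fold of $X$ or $Y$. We need to assign it a position on $\beta$ even then, since otherwise a recursive call on such a block would give no information.

\begin{lemma}\label{lem:shadow}
Let $(X,Y,Z)$ be admissible. There is a set $S(Z)\subsetneq\beta$, the \emph{shadow} of $Z$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If some point is covered, then $S(Z)$ is the set of covered points. It is an arc, and its two ends are the only vertices of the diagram of $\{X,Y,Z\}$. Otherwise $S(Z)$ is a single point, which is not regular.
\item[\textup{(ii)}] For distinct regular points $u,w\notin S(Z)$, the curve of $Z$ lies in $Q(u,w)$ if $S(Z)\subset(u,w)$, and in $Q(w,u)$ otherwise.
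\end{enumerate}
\end{lemma}

\begin{proof}
Consider the closure of $V(Z)$ in the diagram of the three blocks. It is connected, and it contains the curve of $Z$ and all covered points. It avoids the curves of $X$ and $Y$ and the cuts of uncovered points. Thus, for uncovered regular $u$ and $w$, the curve of $Z$ and all covered points lie together in $Q(u,w)$ or together in $Q(w,u)$. If some point is covered, it follows that the covered set is connected and satisfies (ii). The bisector passes between covered and uncovered points exactly at the vertices, which gives (i).

Now suppose that nothing is covered. If $u$ and $w$ are close to a regular point $t$ and $(u,w)$ is the short arc, then $Q(u,w)$ lies in a small neighborhood of the cut of $t$. In that case it avoids the curve of $Z$. Fix a regular point $t_0$, order $\beta$ starting from $t_0$, and consider the regular points $u$ for which $Q(u,t_0)$ contains the curve of $Z$. These faces are nested, so such points form an initial part of the order. This part includes $t_0^+$ and excludes $t_0^-$. Let $t^*$ be its supremum. Whenever $u<t^*<w$, the curve of $Z$ lies in $Q(u,t_0)$ but not in $Q(w,t_0)$, and hence in $Q(u,w)$. Taking $u$ and $w$ close to $t^*$ shows that $t^*$ is not regular. Nesting gives (ii) for $S(Z)=\{t^*\}$.
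\end{proof}

Let $\front(X,Y,Z)$ be the first point of $S(Z)$. It is equidistant from three points on at most three sites, so it can be stored in $O(1)$ words. A diagram with a vertex makes every ordering of its three blocks admissible. Hence \emph{three blocks have either no vertex or exactly two}, namely $\front(X,Y,Z)$ and $\front(Y,X,Z)$. The first is the vertex around which $V(X),V(Y),V(Z)$ appear counterclockwise. Therefore
\begin{equation}\label{eq:rotate}
\front(X,Y,Z)=\front(Z,X,Y)\qquad\text{if vertices exist.}
\end{equation}

A \emph{scan} is a computation that uses $O(1)$ words and time linear in the size of the blocks involved. For example, a scan finds the nearest points of a given point.

\begin{lemma}\label{lem:scan}
A scan suffices \textup{(a)} to test whether a point off the curves of $X$ and $Y$ lies in $Q(u,w)$, and \textup{(b)} to find, in a family of three blocks, a boundary point of $V(X)$ that has exactly two nearest points.
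\end{lemma}

\begin{proof}
For (a), the cycle consists of the two cuts and a contiguous part of each curve. Count its crossings with a generic arc from the query point to $u^+$.

For (b), take a point $x$ on a site of $X$ and a nearest point $y$ in the other two blocks. As a point moves along a shortest arc from $x$ to $y$, the caps centered at it and passing through $y$ are nested and avoid the other two blocks. One pass over $X$ finds the first of these caps that avoids $X$. Its center is on the boundary of $V(X)$. If necessary, move it infinitesimally along that boundary.
\end{proof}

The next lemma lets us replace the third block by a few of its parts. It uses the elimination scheme of Chan~\cite{chan}.

\begin{lemma}\label{lem:run}
Let $(I,J,Z)$ be admissible, and let $Z$ be divided into consecutive blocks $K_1,\dots,K_k$. We can find $\front(I,J,Z)$ with at most $k$ evaluations of the form $\front(I,J,K_i)$, and at most $1+\ln k$ in expectation. Each is followed by a scan. Only $O(k)$ bits are retained during an evaluation.
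\end{lemma}

\begin{proof}
For the analysis, fix a regular point $t_0\notin S(Z)$ and order $\beta(I,J)$ from it. The algorithm does not know $t_0$. Each $(I,J,K_i)$ is admissible. Applying Lemma~\ref{lem:shadow}(ii) with $u$ and $w$ just outside $S(Z)$ shows that $S(K_i)\subseteq S(Z)$. If $Z$ covers its front, then so does some $K_i$. Otherwise all the shadows are the same point. In both cases the front of $Z$ is the earliest of the fronts of the $K_i$.

Given the front $t$ of one block $K_i$, a scan finds all blocks with a strictly earlier front, as follows. Put $u=t^-$. By Lemma~\ref{lem:shadow}, the front of $K_j$ is earlier exactly when $K_j$ covers $u$ or its curve lies in $Q(t_0,u)$. The first condition is a comparison of distances. For the second, we know that the curve of $K_i$ lies in $Q(u,t_0)$. The curve of $Z$ avoids the curves of $I$ and $J$ and the cut of $t_0$, so it can change faces only through the cut of $u$. We walk along it from $K_i$ in both directions. Whenever it leaves the cut of $u$, the side on which it leaves tells us the current face.

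Keep a bit vector of candidates, initially all $k$ blocks. Evaluate a uniformly random candidate and retain those with a strictly earlier front. If none remains, return the point just computed. Sort the blocks by their fronts, breaking ties arbitrarily. The $j$th block is evaluated only if it is the first one drawn among the first $j$, which has probability at most $1/j$.
\end{proof}

\paragraph{Computing a front.}
Let $(A,B,C)$ be admissible. We describe a recursive procedure \textsc{Front} that finds $t^*=\front(A,B,C)$. For three single sites the problem has constant size. Otherwise we begin by finding a regular uncovered point $t_0\in\beta(A,B)$.

Apply Lemma~\ref{lem:scan}(b) to $V(A)$ and to $V(B)$. If either result has its nearest points in $A$ and $B$, take it as $t_0$. If not, the closure of $V(C)$ has points on both sides of $\beta(A,B)$. Then $C$ covers some point, and vertices exist. By~\eqref{eq:rotate} we may replace $(A,B,C)$ by $(C,A,B)$, and the point found on the boundary of the original $V(A)$ serves as $t_0$. This construction is deterministic, so we repeat it whenever $t_0$ is needed.

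Order $\beta=\beta(A,B)$ from $t_0$. By Lemma~\ref{lem:shadow}, a regular point $u\neq t_0$ precedes $t^*$ exactly when it is uncovered and the curve of $C$ lies in $Q(u,t_0)$. A scan tests this. By applying the test to $t^-$ and $t^+$, we can \emph{compare} any point $t\in\beta$ with $t^*$.

Let $r$ be a large constant, a perfect square. Divide each of $A$, $B$, $C$ as evenly as possible into $r$ blocks, called \emph{pieces}, and discard the empty ones. Let $\mathcal D$ be the diagram of the pieces of $A$ and $B$. It contains $\beta$. Two pieces are \emph{neighbors} if their regions share an edge of $\mathcal D$. A vertex of $\mathcal D$ on $\beta$ is a \emph{junction}. Two of the three pieces at a junction come from the same block, $A$ or $B$, and we call them its \emph{owners}.

We cannot retain the exact position of a junction during a recursive call, so we order junctions by small integers. Place two \emph{probes} next to each gate between consecutive pieces of $A$ or of $B$, one infinitesimally on either side of the link. The \emph{key} of a junction $t$ is the number of probes in $Q(t_0,t^+)$.

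To \emph{expand} a pair of neighbors $I,J$, note that the other pieces of $A$ and $B$ form at most four blocks $Z$. For each of them, compute $\front(I,J,Z)$ and $\front(J,I,Z)$ by Lemma~\ref{lem:run}, calling \textsc{Front} recursively on triples of pieces. These triples are admissible because $I$ and $J$ are neighbors. Every vertex of $\mathcal D$ incident to both $I$ and $J$ is among the results, and a scan recognizes it. We record its three pieces in counterclockwise order. For a junction $t$ we also record its key, whether it precedes $t^*$, and the two pieces nearest to $t^+$. We then discard the point itself.

The procedure has two phases. Throughout, every point of $\beta$ returned by Lemma~\ref{lem:run} is compared with $t^*$, and the call ends as soon as the two are equal.
\begin{description}
\item[Jump.] Select each piece $I$ of $A$ and $B$ independently with probability $1/\sqrt r$. For a selected $I$, start a list with the pieces immediately before and after $I$ in its block. Expand $I,J$ once for each $J$ on the list. Add the third piece of each vertex found to the list, unless it is already there.
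\item[Walk.] Repeat the following step. Among the recorded junctions that precede $t^*$, let $t$ have the largest key, or let $t=t_0$ if there are none. Let $I\subseteq A$ and $J\subseteq B$ be the pieces nearest to $t^+$. Expand $I,J$, and compute $\front(I,J,C)$ by Lemma~\ref{lem:run}.
\end{description}

\paragraph{Refining the diagram.}
Fix a side of $\Gamma$ and let $M$ be the tree on that side. At \emph{level} $\ell$, group $e_1,\dots,e_n$ into blocks of $2^\ell$ sites, of which the last may be shorter. Let $M_\ell$ be the part of $M$ that lies in the diagram of these blocks. Its gates and its vertices of degree three divide it into paths, called \emph{strands}. Each strand is an arc of some $\beta(I,J)$. We describe it by $I$, $J$ and, for each end, either the gate or the third block at that vertex. An end with third block $K$ is $\front(J,I,K)$ if it is the start of the strand, and $\front(I,J,K)$ otherwise.

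The \emph{children} of a strand of level $\ell>0$ are obtained as follows. Compute its ends. If $I$ has two halves $I_1,I_2$ at level $\ell-1$, compute $\front(I_1,I_2,J)$ and $\front(I_2,I_1,J)$. Test whether either is a vertex of $\{I_1,I_2,J\}$ in the interior of the strand, using Lemma~\ref{lem:scan}(a). If so, divide the strand there and add the strand that joins this vertex to the gate between $I_1$ and $I_2$. Do the same with $I$ and $J$ exchanged. The resulting strands, at most five, are the children. Their descriptions are read off from the sites nearest to their ends.

The algorithm starts at level $\lceil\log_2n\rceil-1$, which has two blocks and one strand. It visits the descendants of this strand depth first and reports those of level $0$.

\begin{theorem}\label{thm:main}
The diagram of a necklace of $n$ sites can be reported in $O(n\log n)$ expected time with $O(1)$ words. In particular, these bounds hold for the medial axis of a simple polygon with $n$ vertices.
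\end{theorem}

The following subsections prove the theorem. They also show that \textsc{Front} takes $O(m)$ expected time and $O(1)$ words on blocks of at most $m$ sites.

\subsection{Correctness}

First, keys increase strictly along $\beta$. Let $t$ be a junction whose owners lie in $A$, say. The cuts of $t^-$ and $t^+$ end on different owners. So the cycle bounding $Q(t^-,t^+)$ contains a link between two pieces, and one of the probes at that link lies in $Q(t^-,t^+)$. This probe counts for $t$ and for no earlier junction.

Consider a step of the walk. The triple $(I,J,C)$ is admissible, since $C$ does not cover $t^+$. If there is a junction in $(t,t^*]$, then the first one is incident to $I$ and $J$, and the expansion finds it. Thus the call ends or the walk advances.

Otherwise $t^*$ is interior to an edge of $\mathcal D$ between $I$ and $J$. We claim that $\front(I,J,C)=t^*$. Near $t^*$, the bisectors $\beta(A,B)$ and $\beta(I,J)$ coincide and have the same orientation, cuts and covered points. This proves the claim if $C$ covers $t^*$. If it does not, take regular points $u$ and $w$ just before and after $t^*$. They define the same cycle for $(I,J)$ as for $(A,B)$. Hence the curve of $C$ lies in $Q(u,w)$ for both pairs. By Lemma~\ref{lem:shadow}, the shadow of $C$ on $\beta(I,J)$ lies in $(u,w)$ for all such $u$ and $w$, so it equals $\{t^*\}$. By induction on the block sizes, \textsc{Front} is correct.

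Now consider the refinement. An edge of $M$ between $e_i$ and $e_j$, with $i<j$, separates the gates $w_i,\dots,w_{j-1}$ from the others, which include $w_n$. It belongs to $M_\ell$ exactly when one of $w_i,\dots,w_{j-1}$ lies between two blocks. So $M_\ell$ is the smallest subtree of $M$ that contains all gates between blocks of level $\ell$.

Therefore $M_{\ell-1}$ is obtained from $M_\ell$ by adding one path for each block $I$ with two halves. This path starts at the gate between $I_1$ and $I_2$ and runs between their regions. Since $M$ has maximum degree three, it ends in the interior of a strand between $I$ and some block $J$, at a vertex of $\{I_1,I_2,J\}$. Conversely, such a vertex in the interior of the strand is incident to an edge between $I_1$ and $I_2$, so it is the end of this path. All triples used are admissible, as witnessed by a gate or by an interior point of the strand. Thus every strand of level $\ell-1$ is generated exactly once. The strands of level $0$ are the edges of $M$.

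\subsection{Time Bounds}

The following lemma keeps the walk short.

\begin{lemma}\label{lem:owner}
A piece owns at most four junctions. If it is selected and the call reaches the walk, then all of them have been recorded.
\end{lemma}

\begin{proof}
Let $I\subseteq A$ own the junction $t$. The other owner lies in one of the at most two blocks $W$ that make up $A\setminus I$. Then $t$ is a vertex of $\{I,W,B\}$, and three blocks have at most two vertices. This proves the first claim.

In $\mathcal D$, the closed regions of the pieces of $W$ have a connected union. This union avoids $V(I)$, and it contains both $t$ and the gate between $I$ and $W$. The region $V(I)$ is connected and is bounded by disjoint simple closed curves. So each component of its complement contains just one of these curves, and $t$ and the gate lie on the same curve. The jump starts with the edge through the gate. Each expansion finds the ends of the current edge and the pieces across the adjacent edges. The jump therefore follows the whole curve and finds $t$. The case $I\subseteq B$ is symmetric.
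\end{proof}

The neighbor relation is a planar graph on at most $2r$ pieces. Its degrees sum to at most $12r$, so the jump makes at most $12\sqrt r$ expansions in expectation. By Lemma~\ref{lem:owner}, the last $j$ junctions before $t^*$ have at least $j/4$ distinct owners. The jump misses all these junctions with probability at most $(1-1/\sqrt r)^{j/4}$. Hence the expected number of steps of the walk is at most
\[
1+\sum_{j\ge1}\bigl(1-1/\sqrt r\bigr)^{j/4}=O(\sqrt r).
\]
By Lemma~\ref{lem:run}, a call makes at most $c\sqrt r\log r$ recursive calls in expectation, for an absolute constant $c$ and for every admissible input. Choose $r$ so that this number is at most $r/2$.

Start \textsc{Front} on blocks of at most $m$ sites. The expected number of calls at depth $j$ is at most $(r/2)^j$, and their blocks have at most $\lceil m/r^j\rceil$ sites. The number of scans in a call is bounded by a function of $r$. As explained in Section~\ref{sec:space}, the call also spends $O(j)$ time recovering the indices of its blocks. Since $r^j\le rm$ at every depth, the expected time is
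\[
\sum_j (r/2)^j\cdot O\bigl(m/r^j+1+j\bigr)=O(m)\sum_{j\ge0}\frac{1+j}{2^j}=O(m).
\]

The tree $M_\ell$ has $\lceil n/2^\ell\rceil$ leaves, and hence $O(n/2^\ell)$ strands. The traversal is at each strand at most six times. Each time, it recovers the blocks in $O(\log n)$ time and recomputes the children in $O(2^\ell)$ expected time. The total is
\[
\sum_\ell O(n/2^\ell)\cdot O(2^\ell+\log n)=O(n\log n).
\]

\subsection{Space Bounds}\label{sec:space}

A suspended call of \textsc{Front} holds the names of some pieces, keys smaller than $4r$, bit vectors and loop counters. Pieces are named by their positions within the three blocks of the call. The call holds no point and no site index: $t_0$ and the probes are recomputed when needed, and a point returned by a recursive call is discarded before the next such call begins. So the state of a suspended call has a number of bits that depends only on $r$. The stack has $O(\log n)$ bits, which we pack into $O(1)$ words.

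The blocks of the outermost call are stored explicitly. The stack says which pieces were passed down at each depth, so a call at depth $j$ recovers its blocks in $O(j)$ time. Only the active call uses full words for scans and return values, and all calls share these words.

The refinement is stored in the same way. The at most four blocks that describe a strand are halves of blocks that describe its parent, and a gate is specified as an end of one of them. Each level thus needs $O(1)$ bits, including the number of the child being visited. Exact points are held only for the current strand. The workspace is $O(1)$ words in the worst case.

\subsection{Considerations on the output}

Every edge of $M$ is reported once, together with its two sites and the third site at each end that is not a gate. This information identifies its endpoints and the site pairs of all adjacent edges.

For the necklace of a polygon, we choose the side of $\Gamma$ whose caps touch the edges from the inside. As $\varepsilon\to0$, the Euclidean centers of the corresponding disks trace the Voronoi diagram of the edges within $P$. In this diagram, the area nearest to a reflex vertex is divided between its two edges by the angle bisector. We omit the leaf edges that end at reflex vertices, and the remainder is the medial axis. Each of its edges is part of the bisector of two segments, so it is converted into line segments and parabolic arcs in constant time. This completes the proof of Theorem~\ref{thm:main}.

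The output can also be consumed as it is produced. For instance, maximizing the radius along each edge gives the largest disk inscribed in $P$ within the same bounds.

\section{Other applications}\label{sec:other}

We now turn to two kinds of Delaunay structures. The first needs additional ideas, and the second is an instance of Theorem~\ref{thm:main}. In this section distances are Euclidean, and we assume that no three vertices are collinear and no four are cocircular.

\subsection{Constrained Delaunay Triangulation}

The refinement above does not apply directly to $\CDT(P)$. A triangle is not determined by the three chains that contain its corners, because a fourth chain may hide vertices in its circumdisk. Instead, we use \textsc{Front} to find a point whose triangle must split $P$ evenly.

We rely on three known facts. A triangulation equals $\CDT(P)$ if and only if all its diagonals are locally Delaunay~\cite{ll}. So on a subpolygon cut out by its diagonals, $\CDT(P)$ is the constrained Delaunay triangulation of that subpolygon. Next, the geodesic distance from a fixed point is convex along any segment in $P$, and the subpolygon on either side of a chord contains the shortest path between any two of its points~\cite{psr}. Finally, the visibility polygon of a point can be reported in $O(n\log n)$ expected time with $O(\log n)$ words~\cite{bkls}.

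\begin{lemma}\label{lem:locate}
The triangle of $\CDT(P)$ that contains a given generic point $z\in P$ can be found in $O(n\log^2n)$ expected time with $O(\log n)$ words.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices visible from $z$. The triangle has its corners in $W$ and has no point of $W$ in its open circumdisk. It is therefore the ordinary Delaunay triangle of $W$ that contains $z$. Its corners are the tight constraints of a linear program in three variables: maximize $h(z)$ over all affine functions $h$ with $h(v)\le\|v\|^2$ for $v\in W$.

Clarkson's reweighting algorithm~\cite{clarkson} solves this program in $O(\log n)$ expected rounds. A round solves a weighted random sample of constant size. If the violated constraints carry at most a small constant fraction of the weight, their weights are doubled. This happens $O(\log n)$ times in the worst case. As in~\cite{cc}, we store the solutions of the doubling rounds and recompute a weight from them in $O(\log n)$ time. A round needs $O(1)$ passes over $W$, and for each pass we run the visibility algorithm.
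\end{proof}

\begin{lemma}\label{lem:cross}
Let $\sigma=ab$ be a chord of $P$, and let $p$ and $q$ be vertices strictly on opposite sides of it. A point of $\sigma$ on the shortest path from $p$ to $q$ can be found in $O(n\log^3n)$ expected time with $O(1)$ words.
\end{lemma}

\begin{proof}
We must minimize the sum $\varphi(z)$ of the geodesic distances from $z\in\sigma$ to $p$ and to $q$. This function is convex.

For an interior point $z$ of $\sigma$, Aronov \etal~\cite[Section~4.1]{akprr} find the first edge of the shortest path to $p$ as follows. We work in the subpolygon that contains $p$, with $z$ as an extra vertex. A ray shot from $z$ through a vertex reveals, in one scan, whether the edge lies to its left, to its right or along it. After trying $a$ and $b$, we keep a cone containing the edge and repeatedly shoot at a random vertex inside the cone. This takes $O(\log n)$ rays in expectation. The first edges towards $p$ and $q$ determine the derivative of $\varphi$ at $z$. So in $O(n\log n)$ expected time we can \emph{decide} whether $z$ is a minimizer, and if not, on which side the minimizers lie.

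We now apply parametric search~\cite{megiddo}. Keep an open interval $H\subset\sigma$ whose closure contains a minimizer, and run the cone search for all $z\in H$ at once. Before shooting at a vertex $u$ inside the cone, consider the points at which the lines through $u$ and the other vertices cross $H$. While there are such points, choose one at random, decide there and shrink $H$. We stop if we meet a minimizer. After $O(\log n)$ expected decisions no such point remains. Then, as $z$ moves in $H$, the line $zu$ sweeps over no other vertex. So the outcome of the shot, and the set of vertices in the new cone, are the same for all $z\in H$. The outcomes for $a$ and $b$ do not depend on $z$ in the first place.

After doing this for both $p$ and $q$, we have made $O(\log^2n)$ expected decisions. We have found vertices $g$ and $g'$ such that $\varphi(z)-|zg|-|zg'|$ is constant on $H$. The minimum over the closure of $H$ is then found in constant time.
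\end{proof}

Each side of a triangle of $\CDT(P)$ that is a diagonal cuts off a closed subpolygon away from the triangle. We call it a \emph{pocket} of the triangle.

\begin{lemma}\label{lem:split}
Let nine marked vertices divide the boundary of $P$ into nine intervals. In $O(n\log^3n)$ expected time and with $O(\log n)$ words, we can find a triangle of $\CDT(P)$ such that each of its pockets omits all edges of some interval.
\end{lemma}

\begin{proof}
Divide the necklace of $P$ into three blocks of three consecutive intervals each. In the inner tree, the paths between the three gates that separate these blocks meet at a vertex. \textsc{Front}, applied to the blocks in counterclockwise order, finds it in $O(n)$ expected time. Letting $\varepsilon\to0$, we obtain a disk in $P$ that touches an edge of each block.

These three edges divide the marks into three groups, and one group has at least three marks. Let $a$ and $b$ be the contact points on the two edges that enclose this group. The other side of the chord $\sigma=ab$ contains a whole block, and hence at least four marks. On each side choose a mark that is neither the first nor the last, and call these marks $p$ and $q$. The points $a,p,b,q$ lie on the boundary in this cyclic order, and each of the four arcs between them contains a whole interval.

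Let $z$ be the point given by Lemma~\ref{lem:cross}. A pocket that contains $p$ and $q$ contains the shortest path between them, and hence $z$. If $z$ is an end of $\sigma$, move it infinitesimally into $\sigma$. The last statement remains true: near that end the pocket is a wedge, and the shortest path supplies directions of this wedge on both sides of $\sigma$. A pocket that contains $a$ and $b$ also contains $z$. Thus a pocket that avoids $z$ avoids one of $a,b$ and one of $p,q$. It meets the boundary of $P$ in a connected arc, so it avoids a whole interval.

If $z$ is interior to a triangle of $\CDT(P)$, then this triangle has the required property. Otherwise $z$ is interior to a diagonal $d$. The ends of $d$ split at most two intervals, so some interval lies entirely on one side of $d$. Take the triangle at $d$ on that side. Its pocket behind $d$ omits the edges of that interval, and its other pockets avoid $z$. To cover both cases, apply Lemma~\ref{lem:locate} to $z+\delta$ and $z-\delta$ for a generic infinitesimal vector $\delta$. Then check the two triangles by their vertex indices.
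\end{proof}

\begin{theorem}\label{thm:cdt}
The constrained Delaunay triangulation of a simple polygon with $n$ vertices can be reported in $O(n\log^4n)$ expected time with $O(\log n)$ words.
\end{theorem}

\begin{proof}
Report the triangle of Lemma~\ref{lem:split} and recurse on its pockets. A subpolygon with $m<36$ edges is handled directly.

We maintain the invariant that at most $18$ edges of a subpolygon are diagonals of $P$. The subpolygon is then described by $O(1)$ indices and allows constant-time access to its vertices. If there are fewer than $18$ such edges, we space the marks evenly. Each pocket then has at most $m-\lfloor m/9\rfloor+1\le17m/18$ edges and gains at most one diagonal. If there are exactly $18$, we place the marks so that each interval contains two of them. Each pocket then has at most $17$ diagonals and fewer than $m$ edges.

Hence the size drops by a constant factor at least every second step, and the recursion has depth $O(\log n)$. The subpolygons at one depth contain disjoint sets of triangles, so their sizes sum to $O(n)$. This gives the time bound. The stack takes $O(1)$ words per level, and all applications of Lemma~\ref{lem:split} share the same $O(\log n)$ words.
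\end{proof}

\subsection{Voronoi diagrams of a convex polygon}

Vertices in convex position form a necklace by themselves, and the two sides of $\Gamma$ give two different diagrams.

\begin{theorem}
Given the $n$ vertices of a convex polygon in order, their nearest- and farthest-point Voronoi diagrams can be reported in $O(n\log n)$ expected time with $O(1)$ words. The same holds for the dual Delaunay triangulations.
\end{theorem}

\begin{proof}
Use the vertices as sites and the outer half-plane of each edge as the cap of a gate. Every point of the spherical diagram is the center of an empty cap that touches at least two sites. This cap is the image of a half-plane only at a gate, where it changes from a disk to the exterior of a disk. So one of the two trees consists of the empty disks through at least two vertices, which is the nearest-point diagram. The other consists of the exteriors of the enclosing disks through at least two vertices, which is the farthest-point diagram. Theorem~\ref{thm:main} reports both trees, and the pair of sites of each edge is the dual Delaunay edge.
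\end{proof}

\end{document}
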